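\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\qbi}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Growth of fully commutative involutions]{Growth of fully commutative involutions in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

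\begin{abstract}
In a classical affine Coxeter group, the number of fully commutative involutions of given length is known to be ultimately periodic. We describe this sequence for all Coxeter groups of finite rank. Its generating function is always rational. Among irreducible groups, we list those for which the sequence is ultimately zero or ultimately periodic, and we compute the periodic part in the exceptional types. For all the others we prove an asymptotic formula, whose growth rate is the square root of that of all fully commutative elements. The main tool is a gluing property of heaps. Finally, we treat twisted involutions.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a Coxeter system $(W,S)$ with $S$ finite, and let $\Gamma$ be its Coxeter graph. One calls $w\in W$ \emph{fully commutative} (FC) when commutations suffice to connect all its reduced words. Such elements label a basis of the generalized Temperley--Lieb algebra~\cite{Graham}. Stembridge found the \emph{FC-finite} graphs, for which there are finitely many FC elements~\cite{St1}, and he counted their FC elements and FC involutions~\cite{St3}. The number $f_\ell$ of FC elements of length $\ell$ was computed in affine types in~\cite{HJ,BJN}. Nadeau~\cite{Na} then proved that $W^{FC}(t)=\sum f_\ell t^\ell$ is rational for every $W$, and decided when $(f_\ell)$ is ultimately periodic.

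Much less is known about the number $\bar f_\ell$ of FC involutions of length $\ell$, and about the series $\bar W^{FC}(t)=\sum\bar f_\ell t^\ell$. Biagioli, Jouhet and Nadeau~\cite{BJNinv} computed it for the classical finite and affine groups. They showed that $(\bar f_\ell)$ is ultimately periodic in the classical affine types, and left the exceptional types aside. For the same classical families, the minimal periods were found in~\cite{JN} and closed forms in~\cite{BBJN}. Recently de Man~\cite{dM} proved rationality for all sets of involutions that are stable under conjugation, which FC involutions in general are not.

\medskip

Here we remove every restriction on the type. Our first result is the following.

\begin{mainthm}\label{thm:A}
The series $\bar W^{FC}(t)$ is rational for every Coxeter system of finite rank.
\end{mainthm}

The series is multiplicative over the components of $\Gamma$, so for finer results we take $\Gamma$ connected. We need three families of graphs, in which unspecified labels equal $3$.
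\begin{itemize}
\item $K_n$ is the complete graph on $n$ vertices.
\item $T(p,q,r)$, for $1\le p\le q\le r$, is the tree made of three paths $a_1,\dots,a_p$, $b_1,\dots,b_q$ and $c_1,\dots,c_r$, whose first vertices are joined to a vertex $o$.
\item $L_m(p,q)$, for $p\ge q\ge0$ and $4\le m\le\infty$, is the path $a_p,\dots,a_0,b_0,\dots,b_q$ with label $m$ on the edge $\{a_0,b_0\}$.
\end{itemize}
By~\cite{St1}, the connected FC-finite graphs are $A_n$, $T(1,1,r)$, $T(1,2,r)$, $L_4(p,0)$, $L_4(p,1)$, $L_5(p,0)$, and $L_m(0,0)$ with $m<\infty$. They include $\aff E_8$ and $\aff F_4$. Note also that $\aff E_6=T(2,2,2)$, $\aff E_7=T(1,3,3)$ and $\aff G_2=L_6(1,0)$.

We say that a connected graph has \emph{exponential type} if it is not FC-finite, not affine, and different from $L_7(1,0)$ and $L_4(2,2)$. These are the graphs for which $(f_\ell)$ grows exponentially; for the other connected graphs it is ultimately periodic~\cite{Na}. We set $\lambda=\limsup f_\ell^{1/\ell}$.

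\begin{mainthm}\label{thm:B}
Let $\Gamma$ be connected.
\begin{enumerate}
\item[(a)] There are finitely many FC involutions if and only if $\Gamma$ is FC-finite or is one of $\aff A_{2k}$, $\aff E_6$, $K_n$.
\item[(b)] If $\Gamma$ is not of exponential type, then $(\bar f_\ell)$ is ultimately periodic. Apart from the classical affine graphs and those in \textup{(a)}, there are four such graphs:
\[
\begin{array}{c||l|c}
\Gamma&\bar f_\ell\text{ for large }\ell&\text{minimal period}\\ \hline
\aff G_2&2\text{ if }\ell\equiv0\ (5),\text{ else }1&5\\
L_7(1,0)&2\text{ if }\ell\equiv0,2,4\ (5),\text{ else }1&5\\
\aff E_7&0\text{ if }\ell\text{ is even},\ 8\text{ if }\ell\equiv9\ (18),\text{ else }6&18\\
L_4(2,2)&6\text{ if }\ell\text{ is even, else }0&2
\end{array}
\]
\item[(c)] If $\Gamma\ne L_5(1,1)$ has exponential type, there are $\kappa_0,\kappa_1\ge0$ and $0<\mu<\lambda$ with
\[
\bar f_\ell=\kappa_{\ell\bmod 2}\,\lambda^{\ell/2}+O(\mu^{\ell/2}).
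\]
One has $\kappa_0=0$ exactly when $\Gamma$ is a complete graph (with any labels) or $T(2,2,3)$. One has $\kappa_1=0$ exactly when $\Gamma$ is simply laced and has no three pairwise nonadjacent vertices. When a constant vanishes, only finitely many FC involutions have a length of the corresponding parity.
\item[(d)] If $\Gamma=L_5(1,1)$, then $\lambda^6=\lambda^2+1$ and, up to a polynomial,
\[
\bar W^{FC}(t)=\frac{2t^4(1+t^2)(1+t^4)^2}{1-t^8-t^{12}}.
\]
\end{enumerate}
\end{mainthm}

Thus the FC involutions of an irreducible group are either finite in number or have growth rate exactly $\sqrt\lambda$. The classification is not the same as for FC elements: $K_4$ has exponentially many FC elements, but only five FC involutions, counting the identity. The upper bound $\sqrt\lambda$ is easy, since an involution is determined by its center and its upper half. The difficulty is to join a typical heap to its own mirror image. For this we show that, in exponential type, any two heaps that can be continued indefinitely can be glued together.

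As a last application, we extend rationality, the finiteness criterion and the value of the growth rate to twisted involutions (Theorem~\ref{thm:twisted}).

\medskip

Section~\ref{sec:heaps} gathers the tools on heaps and proves Theorem~\ref{thm:A}. The gluing property is established in Section~\ref{sec:glue}. We deduce Theorem~\ref{thm:B} in Section~\ref{sec:length}, and turn to twisted involutions in Section~\ref{sec:twisted}.

\section{Fully commutative involutions, heaps and schedules}\label{sec:heaps}

\subsection{Heaps and gaps}

An edge of $\Gamma$ is \emph{simple} if its label is $3$, and \emph{heavy} otherwise. The \emph{heap} of a word on $S$ is the poset on its letters generated by $h<h'$ whenever $h$ precedes $h'$ and their labels are equal or adjacent. Heaps correspond bijectively to commutation classes~\cite{Vi}. We write $\rev\bx$ for the reverse of a word $\bx$, and call $\bx$ \emph{full} if it contains every generator.

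A finite or infinite word is \emph{FC} if its finite factors are reduced words of FC elements. By~\cite[Proposition~3.3]{St1}, this holds if and only if its heap has no covering pair with equal labels, and no convex chain of $m_{ss'}$ letters labeled alternately by the endpoints of an edge $\{s,s'\}$. The language $\cL$ of finite FC words is regular~\cite{Na}.

A \emph{gap} of $s$ is a pair of consecutive occurrences of $s$. Its \emph{content} consists of the letters between them whose labels are adjacent to $s$. The gap is \emph{empty}, \emph{thin} or \emph{thick} according as its content has zero, one, or more letters. A \emph{thin chain} of length $k\ge3$ is a chain $h_1<\dots<h_k$, labeled alternately by the endpoints of an edge, in which every $(h_i,h_{i+2})$ is a thin gap.

\begin{lemma}\label{lem:local}
A word is FC if and only if it has no empty gap, and no thin chain of length $m_{ss'}$ on an edge $\{s,s'\}$.
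\end{lemma}

\begin{proof}
The covering pairs with equal labels are the empty gaps, and a convex alternating chain is thin. Conversely, if $(h_i,h_{i+2})$ is a thin gap, then $h_{i+1}$ is the only letter covering $h_i$ and the only letter covered by $h_{i+2}$. So a thin chain is the only saturated chain between its extremities, and is therefore convex.
\end{proof}

From now on, $M\ge3$ is an integer larger than all finite labels of $\Gamma$.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] Insert letters in an FC word. If every gap having an inserted letter as an endpoint is thick, the new word is FC.
\item[(ii)] If $\bq$ is full, and $\bu\bq^M$ and $\bq^M\bv$ are FC, then $\bu\bq^M\bv$ is FC.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a gap between two old letters keeps its former content, and may gain more. Hence no gap is empty, and every thin chain was already present. In (ii), a forbidden configuration would start in $\bu$ and end in $\bv$. But between the extremities of an empty gap of $s$, or of a thin chain of length $m_{ss'}$ on $\{s,s'\}$, there are fewer than $M$ letters $s$.
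\end{proof}

\subsection{Self-dual heaps and rationality}

An FC element is an involution exactly when its heap is self-dual~\cite[Lemma~1.4]{BJNinv}. For an independent set $I$ of $\Gamma$, let $\bs_I$ be the product of its elements, and set
\[
\cL_I=\{\bx:\ \rev\bx\,\bs_I\,\bx\text{ is FC}\}.
\]
This language is closed under prefixes and commutations. Let $F_I(t)$ count its commutation classes by length. We call $I$ \emph{live} if $\cL_I$ is infinite.

\begin{proposition}\label{prop:center}
Each $\cL_I$ is regular, each $F_I$ is rational, and
\begin{equation}\label{eq:center}
\bar W^{FC}(t)=\sum_{I\text{ independent}}t^{|I|}F_I(t^2).
\end{equation}
In particular Theorem~\ref{thm:A} holds.
\end{proposition}

\begin{proof}
The duality $h\mapsto h^*$ of a self-dual heap reverses the chain of letters of each label. Its fixed points form an antichain; we call their set $I$ of labels the \emph{center}. The letters with $h>h^*$ form a filter, and the remaining ones form its mirror image. So the heap has a word $\rev\bx\,\bs_I\,\bx$. In any word of this form, $I$ is the center and $\bx$ is that filter. This proves~\eqref{eq:center}.

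Take a finite deterministic automaton for $\cL$. The two maps that $\bx$ and $\rev\bx$ induce on its states can be updated as $\bx$ is read, and they decide whether $\bx\in\cL_I$. So $\cL_I$ is regular. The lexicographically least words of the commutation classes also form a regular language~\cite{AK}. As in~\cite{Na}, intersecting the two languages shows that $F_I$ is rational.
\end{proof}

\begin{remark}
The labels of the maximal letters of $\bs_I\bx$ can be updated in the same way, and they form the descent set of the involution. So the series stays rational when the major index of~\cite{BJNinv} is also recorded. Half words are used in a similar manner for reflections in~\cite{BHS}.
\end{remark}

\subsection{Encoding by schedules}\label{sub:sched}

An \emph{arm} at $a_0$ is a path $a_0,a_1,\dots,a_p$ with simple edges, such that $a_1,\dots,a_p$ have no other neighbors. FC words along an arm were analyzed by Stembridge~\cite{St3}; we only need the following fact.

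\begin{lemma}\label{lem:arm}
Let $0\le j<p$. In an FC word, the subword on $\{a_j,a_{j+1}\}$ has no factor $a_{j+1}a_{j+1}$, and no alternating factor with more than $p-j$ letters $a_{j+1}$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. A gap of $a_{j+1}$ is thick, and contains at most one $a_{j+2}$ (none if $j=p-1$). So it contains $a_j$, and if it contains only one $a_j$, it also contains $a_{j+2}$. Hence an alternating factor with $k$ letters $a_{j+1}$ forces, at the next level, one with $k-1$ letters $a_{j+2}$.
\end{proof}

The arm \emph{works} in a gap of $a_0$ that contains $a_1$, and \emph{rests} in the other gaps. A \emph{run} is a maximal sequence of consecutive gaps in which it works. By the lemma, runs have length at most $p$.

In $T(p,q,r)$, the gaps of $o$ in an FC word are thick, so at most one arm rests in each of them. The \emph{schedule} of the word lists, gap after gap, the resting arm $A$, $B$ or $C$, or a blank if there is none. It is \emph{admissible}: each factor of length $p+1$ contains $A$, each factor of length $q+1$ contains $B$, and each factor of length $r+1$ contains $C$. These are the constraints of pinwheel scheduling with three tasks (see~\cite{FL}).

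In $L_m(p,q)$, Lemma~\ref{lem:arm} forces $a_0$ and $b_0$ to alternate. Their gaps therefore form a sequence of positions, alternately of type $a$ and $b$. The \emph{schedule} has a $1$ where the corresponding arm works, and a $0$ where it rests. The zeros are the thin gaps. So the schedule is \emph{admissible} in the following sense: it avoids $0^{m-2}$, and the runs of the two arms have lengths at most $p$ and $q$.

Conversely, an admissible schedule has a \emph{standard heap}. Write down the letters $o$, or $a_0$ and $b_0$. Put one $a_1$ in each gap where the arm $a$ works. Then, for $j=1,2,\dots$, put one $a_{j+1}$ in each gap of $a_j$ containing a single $a_{j-1}$. Treat the other arms likewise. A run of length $k\le p$ produces $k-j+1$ letters $a_j$ for $j\le k$, so the procedure stays inside the arm. All gaps of the $a_j$ with $j\ge1$ are thick, and the heap is FC by Lemma~\ref{lem:local}.

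On a tree, a heap is determined by its subwords along the edges. Hence reversing a schedule dualizes its standard heap. Note also that a self-dual heap has a palindromic schedule, and that by Lemma~\ref{lem:arm} only finitely many FC heaps have schedules of bounded length.

\section{Gluing fully commutative heaps}\label{sec:glue}

A finite word is \emph{extendable} if it is a prefix of an infinite FC word. A \emph{loop} is a nonempty word $\bp$ such that $\bp^\infty$ is FC. This section proves the following result.

\begin{proposition}\label{prop:glue}
Let $\Gamma$ have exponential type.
\begin{enumerate}
\item[(i)] If $\bu$ and $\bv$ are extendable, then $\bu\bx\rev\bv$ is FC for some word $\bx$.
\end{enumerate}
If moreover $\Gamma\ne L_5(1,1)$, then:
\begin{enumerate}
\item[(ii)] the lengths of the full loops have greatest common divisor $1$;
\item[(iii)] there is a live set of even size if and only if $\Gamma$ is neither complete nor $T(2,2,3)$, and there is one of odd size if and only if $\Gamma$ has a heavy edge or an independent set of size $3$.
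\end{enumerate}
\end{proposition}

\subsection{Reductions}\label{sub:red}

Say that $\bu$ \emph{leads to} a loop $\bp$ if $\bu\bx\bp^\infty$ is FC for some $\bx$. As $\cL$ is regular, every extendable word leads to some loop.

Suppose that the loop $\bp$ is not full, and let $v$ be a generator absent from $\bp$ but adjacent to one of its letters. By Lemma~\ref{lem:tools}(i), disjoint factors $\bp^4$ of an FC word may be replaced by $\bp^2v\bp^2$, and similarly for the reversed words. (A related insertion appears in~\cite[Section~6]{CFC}.) Iterating, we obtain a full loop $\bq$, the \emph{saturation} of $\bp$. A word leading to $\bp$ leads to $\bq$, and a word leading to $\rev\bp$ leads to $\rev\bq$. If $\bx\bp^k\in\cL_I$ for all $k$, then $\bx\bq^k\in\cL_I$ for all $k$.

In view of Lemma~\ref{lem:tools}(ii), assertion (i) now follows from the next statement.
\begin{enumerate}
\item[(i$'$)] There is a loop $\bp$ such that every word $\bu$ with $\bu\bq^\infty$ FC for some full $\bq$ leads both to $\bp$ and to $\rev\bp$.
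\end{enumerate}
In this setting, a letter is \emph{late} if it comes after the prefix $\bu\bq^{|S|}$. Since $\Gamma$ is connected, a late letter lies above all letters of $\bu$.

Assertion (ii) holds as soon as some loop is not full. Indeed, at the last step of its saturation, $\bp^2v$ and $\bp^3v$ are full loops of coprime lengths.

As for (iii), the empty set is never live, so a complete graph has no live set of even size. In a simply laced graph no singleton $\{s\}$ is live, because no word $s'ss'$ is FC. Apart from $T(2,2,3)$, it thus remains to construct live sets. We will use the following consequence of Lemma~\ref{lem:tools}(i). Suppose that infinitely many words of $\cL_I$ avoid a generator $v\notin I$ having no neighbor in $I$. Then $I\cup\{v\}$ is live, and we call $v$ \emph{spare}.

\subsection{Graphs with a cycle}\label{sub:cycle}

Let $Z=(z_0,\dots,z_{n-1})$ be a shortest cycle of $\Gamma$, with edges $e_i=\{z_i,z_{i+1}\}$ and indices modulo $n$. Since $\Gamma$ is not affine, we may assume that either some $v\notin Z$ is adjacent to $z_0$, or $\Gamma=Z$ and $e_0$ is heavy.

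Consider an FC word containing every $z_i$. Give $e_i$ the sign $+$ if the last $z_i$ precedes the last $z_{i+1}$, and the sign $-$ otherwise. Both signs occur. If $(e_{i-1},e_i)=(-,+)$, appending $z_i$ creates a thick gap and turns these signs into $(+,-)$. We call this an \emph{ordinary move}; it is the usual change of a source into a sink (see~\cite{EE}).

Appending all the $z_i$ in the order of their last occurrences is a \emph{round}: it consists of $n$ ordinary moves and restores the signs. An ordinary move is undone by the first $n-1$ moves of the following round. So ordinary moves connect all patterns with the same number of signs $+$.

\smallskip
\emph{Proof of \textup{(i$'$)}.} We change this number by \emph{special moves}. If $v$ exists, play two rounds and append $vz_0$. When $e_{-1}$ and $e_0$ have equal signs, both new gaps are thick and these signs become $(+,-)$.

If $\Gamma=Z$, play one round. Then append $z_1$ if $(e_0,e_1)=(-,-)$, or $z_0$ if $(e_{-1},e_0)=(+,+)$. This reverses the sign of $e_0$. The word stays FC: the previous gaps of $z_0$ and $z_1$ are thick, so a new thin chain has length $3$, and it lies on $e_0$.

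In both cases we can raise the number of signs $+$ to $n-1$, or lower it to $1$. Hence $\bu$ leads to $\bp=z_0z_1\cdots z_{n-1}$ and to $\rev\bp$.

\smallskip
\emph{Proof of \textup{(ii)}.} We may assume $\Gamma=Z$, since otherwise $\bp$ is not full. A sequence of moves that starts with a round and restores the signs is a full loop. Let $\Phi\in\mathbb Z/n$ be the sum of the indices of the negative edges. An ordinary move adds $1$ to $\Phi$, and the special moves leave it unchanged. Using one special move of each kind, we get a loop of length $\equiv2\pmod n$. Together with $\bp$, this settles $n=3$.

Let $n\ge4$ and $(e_0,e_1,e_2)=(-,-,-)$. After the special move $z_1$ we may append $z_2$, as its gap contains two letters $z_1$. This makes $e_1$ positive and subtracts $1$ from $\Phi$. We return to the initial signs with ordinary moves and two special moves $z_0$. The number of ordinary moves is $\equiv1$, so the loop has length $\equiv5\pmod n$.

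\smallskip
\emph{Proof of \textup{(iii)}.} Given an independent set $I$, call $b\notin I$ \emph{active} if it has two neighbors in $I$, or is joined to $I$ by a heavy edge. We claim that $I$ is live if each vertex of $Z\setminus I$ is connected in $\Gamma\setminus I$ to an active vertex.

Indeed, there is then a list $\bx$ of distinct vertices outside $I$, including those of $Z\setminus I$, each of which is active or adjacent to an earlier one. In $\rev\bx\,\bs_I\,\bx$, every gap is thick or has the form $bsb$ on a heavy edge, with $s\in I$ occurring only once. So this word is FC. It contains every $z_i$, and we can add rounds symmetrically on both sides. We apply the claim in three situations.

If $\Gamma$ has a heavy edge $\{s,b\}$, with $b$ at least as close to $Z$ as $s$, then $\{s\}$ is live.

Suppose $n\ge4$. If $\Gamma=Z$, then $\{z_1,z_3\}$ is live. Otherwise $v$ is adjacent to neither $z_1$ nor $z_3$, by minimality of $Z$, and both $\{v,z_1\}$ and $\{v,z_1,z_3\}$ are live.

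Suppose $n=3$, and that $\Gamma$ has an independent set of size $k\in\{2,3\}$. Choose one, $I$, with least total distance to $Z$. Let $s\in I\setminus Z$ be closest to $Z$, and let $s,b_1,\dots,b_d$ be a shortest path to $Z$. If $b_d\in I$, then $d\ge2$, so no vertex of $I\setminus Z$ is adjacent to $Z$, and we replace $b_d$ in $I$ by another vertex of $Z$. Now all the $b_j$ lie outside $I$. By minimality $s$ cannot be replaced by $b_1$, so $b_1$ has a second neighbor in $I$. Hence $I$ is live.

\subsection{Trees containing a graph of type $\aff B$, $\aff C$ or $\aff D$}\label{sub:tree}

Let $\Gamma$ be a tree not of the form $A_n$, $T(p,q,r)$ or $L_m(p,q)$. It has two heavy edges, or a heavy edge and a branch vertex, or two branch vertices, or a vertex of degree at least $4$. So it contains a subgraph $J$ made of a path $y_1,\dots,y_k$, with $k\ge1$, and two disjoint \emph{ends} $Y_0$ and $Y_{k+1}$ attached to $y_1$ and $y_k$. Each end is either a single vertex attached by a heavy edge, or a pair of vertices.

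Choose $J$ with fewest vertices; then its edges are simple, except at single ends. As $\Gamma$ is not affine, one of the following holds, up to exchanging the ends:
\begin{enumerate}
\item[($\alpha$)] some $v\notin J$ is adjacent to some $y_i$;
\item[($\beta$)] some $v\notin J$ is adjacent to some $x\in Y_0$;
\item[($\gamma$)] $J=\Gamma$, $Y_0=\{x\}$ and $m_{xy_1}\ge5$.
\end{enumerate}
In the last two cases we set $i=1$. Put $Y_j=\{y_j\}$ for $1\le j\le k$, let $\by_j$ be the product of the elements of $Y_j$, and consider the zigzag (compare~\cite{BJN})
\[
\bz=y_1\cdots y_k\,\by_{k+1}\,y_k\cdots y_1\,\by_0 .
\]
In $\bz^\infty$ all gaps are thick, except the gaps of $y_1$ or $y_k$ around a single end. Thin chains therefore have length $3$, and $\bz$ is a loop. Up to commutations, $\rev\bz$ is a cyclic shift of $\bz$.

\smallskip
\emph{Proof of \textup{(i$'$)}.} We show that $\bu$ leads to $\bz$. To \emph{prune} a word at a letter $h$ is to keep only the letters $\le h$. The result is FC, and it is \emph{directed}: the last occurrence of each generator other than the label of $h$ is followed by its neighbor on the way to that label. Call a gap of $y_j$ \emph{one-sided} if it misses $Y_{j-1}$ or $Y_{j+1}$.

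Suppose first that some FC word starting with $\bu\bq^{|S|}$ has a late one-sided gap of $y_j$, say missing $Y_{j+1}$. Prune at its upper endpoint, which preserves $\bu$, and append
\[
\by_{j+1}\cdots\by_{k+1}\,y_k\cdots y_1\,\by_0\,\bz^\infty .
\]
The first new gap of an element of $Y_{j+1}$ contains two letters $y_j$. The first new gap of any other vertex of $J$ but $y_j$ contains one old and one new copy of its neighbor toward $y_j$. The remaining new gaps are as in $\bz^\infty$. So the word is FC, and $\bu$ leads to $\bz$.

It remains to create such a gap when $\bu\bq^\infty$ has none. Prune this word at a letter $y_i$ so far out that the last gaps of $y_1$ and $y_k$ are late. Suppose that $Y_0$ is a pair and that both its elements occur in the last gap of $y_1$. Choose one of them, and delete the letters of its component in $\Gamma\setminus y_1$ that come after the start of this gap. The gap still meets $Y_0$ and $Y_2$, so it stays thick, and the other surviving gaps are unchanged. Do the same at the other end.

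Call an element of $Y_0$ \emph{free} if $Y_0$ is a single vertex, or if its last occurrence precedes the last gap of $y_1$; use $y_k$ in the same way for $Y_{k+1}$. Both ends now have free elements $x_0$ and $x_{k+1}$, and we append the \emph{sweep}
\[
(x_0\,y_1\cdots y_{i-1})\,(x_{k+1}\,y_k\cdots y_{i+1})\,y_i .
\]
Each new gap of a $y_j$ meets both sides, so is thick. The new gap of a free element of a pair is thick too. That of a single end may be thin, but the preceding gap of its neighbor is thick, so the thin chain has length $3$. The word is thus FC. We can repeat the sweep, using the two elements of each pair in turn. After at least four sweeps, we finish as follows.
\begin{enumerate}
\item[($\alpha$)] Append $x_0\,y_1\cdots y_{i-1}\,v\,y_i$. The new gaps of $v$ and $y_i$ are thick.
\item[($\beta$)] If $Y_0=\{x\}$, append $v\,x\,y_1$; only the gap of $y_1$ is thin. If $Y_0=\{x,x'\}$, stop at a sweep after which $x'$ is free, and append $v\,x\,x'y_1$; all new gaps are thick.
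\item[($\gamma$)] Append $x\,y_1$. The previous gap of $y_1$ is thick, so thin chains involving the new letters have length at most $4$.
\end{enumerate}
In each case the word is FC, and its last gap of $y_i$ misses $Y_{i+1}$.

\smallskip
\emph{Proof of \textup{(ii)} and \textup{(iii)}.} The zigzag shows that $Y_0$ and $Y_{k+1}$ are live. If $J\ne\Gamma$, then $\bz$ is not full. Moreover a vertex outside $J$ has at most one neighbor in $J$, so it is spare for one of the two ends.

In case ($\gamma$), insert an extra $x$ next to some factors $\by_{k+1}$ of a power of $\bz$, never at two successive ones. The gap of $y_1$ that receives it is thick, so thin chains on $\{x,y_1\}$ have length at most $4$. This gives a full loop of length $2|\bz|+1$, and shows that $Y_{k+1}\cup\{x\}$ is live.

\subsection{The graphs $T(p,q,r)$ and $L_m(p,q)$}\label{sub:TL}

We first reduce (i$'$) to a statement on schedules. Let $\sigma$ be the schedule of $\bu\bq^\infty$, and let $\sigma'$ be an infinite admissible schedule sharing a long enough prefix with $\sigma$.

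For each arm, say $a$, choose within this prefix a late gap of $a_0$ where the arm rests, and let $h$ be its lower endpoint. Keep only those letters of the arm that lie below $h$. After $h$, insert the letters that the standard heap of $\sigma'$ prescribes. A gap from a kept $a_j$ to a new $a_j$ is thick. Indeed, it contains a kept and a new $a_{j-1}$ if $j\ge2$, and both endpoints of the chosen gap if $j=1$. We obtain an FC word that starts with $\bu$, has schedule $\sigma'$, and is standard from some point on.

A periodic schedule has a periodic standard heap. So it suffices to find a word $\pi$ such that arbitrarily long prefixes of $\sigma$ have admissible continuations ending in $\pi^\infty$, and others ending in $\rev\pi^{\,\infty}$.

\smallskip
\emph{Proof of \textup{(i$'$)}.} Consider first $T(p,q,r)$ with $p\ge2$; then $r\ge3$. After any prefix, list $A,B,C$ in the order of their next appearances in $\sigma$, and repeat this list. No letter comes later than it did in $\sigma$, so the schedule is admissible. We can then reverse the cyclic order by means of
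\begin{equation}\label{eq:turn}
\cdots ABC\,ABC\,A\,B\,A\,CBA\,CBA\cdots,
\end{equation}
or of the same schedule with $A$ and $B$ exchanged. So $\pi=ABC$ works. In the other cases, $\pi$ is its own reverse up to a shift.
\begin{itemize}
\item $T(1,q,r)$, $q\ge3$. Stop after an $A$. The next $B$ and the next $C$ of $\sigma$ are not adjacent, so we may continue with $(BACA)^\infty$ or $(CABA)^\infty$.
\item $L_\infty(p,q)$. Continue with $0^\infty$.
\item $L_m(p,0)$, $6\le m<\infty$, $p\ge1$. Stop after a $1$, and continue with $(0001)^\infty$.
\item $L_m(p,q)$, $5\le m<\infty$, $q\ge1$. Stop after a $1$, and continue with $(001)^\infty$.
\item $L_4(p,q)$, $q\ge2$. Both arms rest infinitely often, so $\sigma$ has successive zeros of different types arbitrarily far out. They are at distance at least $3$. Stop after the first one, and continue with $(110)^\infty$.
\end{itemize}

\emph{Proof of \textup{(ii)}.} If $\Gamma$ has a proper induced subgraph that is not FC-finite, some loop is not full. Besides $L_5(1,1)$, this leaves only $L_m(1,0)$ with $8\le m<\infty$. There the periods $0001$ and $000001$ give full loops of lengths $5$ and $7$.

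\smallskip
\emph{Proof of \textup{(iii)}.} The central factors of a bi-infinite palindromic schedule have self-dual standard heaps. The following table therefore provides live sets of both parities, except for $T(2,2,3)$. In its last column, $+v$ means that $v$ is spare.
\[
\begin{array}{l|l|l}
\text{graph}&\text{schedule and its middle}&\text{center}\\ \hline
T(1,q,r),\ q\ge3,\ r\ge4&ABAC\text{ repeated, at }C&\{a_1,b_1,b_3\},\ +c_4\\
T(p,q,r),\ p\ge2,\ r\ge3&\eqref{eq:turn}&\{a_1,c_1,c_3\},\ +b_3\text{ if }q\ge3\\
T(p,q,r),\ p\ge2,\ r\ge4&\cdots CBA\,CBA\,ABC\,ABC\cdots&\{o,b_2,c_2,c_4\}\\
L_m(p,q),\ m\ge6,\ p\ge1&0001\text{ repeated, at a middle }0&\{b_0\}\\
L_m(p,q),\ m\ge6,\ p\ge1&0001\text{ repeated, at a }1&\{b_0,a_1\}\\
L_5(p,q),\ p\ge2,\ q\ge1&001\text{ repeated, at a }1\text{ of type }b&\{a_0,b_1\},\ +a_2\\
L_4(p,q),\ p\ge3,\ q\ge2&110\text{ repeated, at a }0\text{ of type }a&\{b_0,b_2\},\ +a_3
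\end{array}
\]

Finally, consider a self-dual FC heap on $T(2,2,3)$ with a long schedule. The middle of the schedule cannot be of the form $YXXY$, since four consecutive letters include $A$, $B$ and $C$. Three consecutive letters include $A$ and $B$, so up to exchanging these two letters the middle is $BCABACB$. The central runs of the arms $a$ and $c$ have lengths $1$ and $3$, which puts $a_1,c_1,c_3$ in the center. The only vertex not adjacent to these is $b_1$ or $b_2$. The arm $b$ rests in the central gap, and has a run of length $2$ on each side. So $b_1$ is not in the center, and neither is $b_2$, by Lemma~\ref{lem:arm}. Hence $\{a_1,c_1,c_3\}$ and $\{b_1,c_1,c_3\}$ are the only live sets. This completes the proof of Proposition~\ref{prop:glue}.\qed

\section{Enumeration according to the length}\label{sec:length}

\subsection{Graphs of exponential type}

We now apply Perron--Frobenius theory to an automaton for normal forms, as was done in~\cite{KT} for the growth of right-angled groups.

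\begin{proposition}\label{prop:asym}
Let $\Gamma\ne L_5(1,1)$ have exponential type. Then $\lambda>1$, and there is $0<\mu<\lambda$ such that, for every independent set $I$,
\[
[t^n]F_I(t)=\kappa_I\lambda^n+O(\mu^n),
\]
with $\kappa_I>0$ if and only if $I$ is live.
\end{proposition}

\begin{proof}
\emph{Step 1: an automaton.} Fix $s_0\in S$. Following~\cite{Vi}, call \emph{pyramid} a heap with a unique maximal letter, labeled $s_0$. Any heap factors uniquely as $P_1\cdots P_kQ$, where each $P_j$ is a pyramid with a single $s_0$, and $Q$ has no $s_0$. Indeed, $P_1\cdots P_j$ must be the ideal generated by the $j$th letter $s_0$. Concatenating the lexicographically least words of the factors gives the \emph{normal word} of the heap. By~\cite{AK}, normal words form a regular language $\cN$.

For a language $\alpha$, write $\bx^{-1}\alpha=\{\by:\bx\by\in\alpha\}$ for its residuals. If $\bx$ ends in $s_0$ and $\bx^{-1}\cN$ is nonempty, then $\bx^{-1}\cN=\cN$.

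Let $G$ be the following finite directed graph. Its vertices are the pairs $(\alpha,\beta)$, where $\alpha$ is a nonempty residual of $\cL$ or of some $\cL_I$, and $\beta$ is a nonempty residual of $\cN$. An edge labeled $s$ goes from $(\alpha,\beta)$ to $(s^{-1}\alpha,s^{-1}\beta)$ whenever this is a vertex. A vertex is final if $\beta$ contains the empty word. The paths from $(\cL,\cN)$ to final vertices are counted by $W^{FC}$, and those from $(\cL_I,\cN)$ by $F_I$.

Every path spells an FC word. Distinct paths with the same extremities have distinct heaps, because normal words are unique. So the largest spectral radius of a strongly connected component of $G$ is $\lambda$.

\emph{Step 2: a component whose edges miss a generator has spectral radius $\rho<\lambda$.} We may assume $\rho>0$. Choose a missing generator $v$ adjacent to a label $s$ of the component, and a closed path $\bp$ in the component ending with $s$. Let $E(t)$ count the closed paths at its base point; this series tends to infinity as $t$ increases to $1/\rho$.

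For closed paths $\by_1,\dots,\by_k$, the word $\by_1\bp^2v\cdots\by_k\bp^2v$ is FC by Lemma~\ref{lem:tools}(i). Its heap determines the closed path obtained by erasing the letters $v$. It also determines the positions of these letters, since each one immediately follows an $s$. So $W^{FC}(t)$ dominates $\sum_k\big(t^{2|\bp|+1}E(t)\big)^k$ coefficientwise. The latter series diverges at some $t<1/\rho$, whence $\lambda>\rho$.

\emph{Step 3: exactly one component uses all generators.} By Step 2 there is at least one. Any such component has a closed path whose label $\bq$ is full and ends in $s_0$. By Lemma~\ref{lem:tools}(ii), applied on both sides in the case of $\cL_I$,
\begin{equation}\label{eq:sync}
\by\bq^M\in\alpha\quad\Longrightarrow\quad(\by\bq^M)^{-1}\alpha=(\bq^M)^{-1}\cL .
\end{equation}
The same holds with any full word in place of $\bq$. So the base point of the closed path is $\gamma_\bq=((\bq^M)^{-1}\cL,\cN)$, and $\bq$ is a full pyramid. Then $\by\bq^M$ is a pyramid for every $\by$. Reading its normal word, we find:
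\begin{enumerate}
\item[$(\star)$] if $\by\bq^M\in\alpha$, there is a path of length $|\by\bq^M|$ from $(\alpha,\cN)$ to $\gamma_\bq$.
\end{enumerate}
Let $\bq'$ be obtained in the same way from a second such component. By Proposition~\ref{prop:glue}(i), some word $\bq'^M\by\bq^M$ is FC, so there is a path from $\gamma_{\bq'}$ to $\gamma_\bq$. By symmetry the two components coincide.

\emph{Step 4: conclusion.} Let $\bp$ be a full loop. By Proposition~\ref{prop:glue}(i) and Lemma~\ref{lem:tools}(ii), there are $\by$ and $\by'$ such that $\bq^M\by\bp^k\by'\bq^M$ is FC for all $k\ge M$. By $(\star)$, the period of the component of $\gamma_\bq$ divides $|\bp|$. This component is therefore primitive, by Proposition~\ref{prop:glue}(ii). It has more than one edge, so $\lambda>1$.

By Step 2 and the Perron--Frobenius theorem, $\lambda$ is a simple eigenvalue of the adjacency matrix of $G$, and all other eigenvalues have smaller modulus. This gives the asymptotic formula, and $\kappa_I>0$ as soon as there is a path from $(\cL_I,\cN)$ to $\gamma_\bq$.

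If $I$ is live, regularity and saturation provide a word $\bx$ and a full loop $\bp$ with $\bx\bp^M\in\cL_I$. Some word $\bp^M\by\bq^M$ is FC, so $\bx\bp^M\by\bq^M\in\cL_I$ by~\eqref{eq:sync}, and $(\star)$ gives the path. If $I$ is not live, $F_I$ is a polynomial.
\end{proof}

Steps 1--3 did not use the hypothesis $\Gamma\ne L_5(1,1)$.

\subsection{Exceptional types}

Set $y=t^2$ and $[n]=1+y+\dots+y^{n-1}$, and let $\qbi nk$ be the Gaussian binomial coefficient in $y$. A run is \emph{complete} if it lies between two rests.

\begin{lemma}\label{lem:ends}
Let $\sigma$ be an admissible palindromic schedule whose standard heap has size $N$. Assume that every nontrivial arm has a complete run, and that its complete runs all have the length of the arm. Then the FC involutions with schedule $\sigma$ are counted by $t^N\prod\qbi{p+1}{j+1}$. The product is over the arms, $p$ is the length of the arm, and $j\ge0$ is the number of gaps in which it works after its last rest.
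\end{lemma}

\begin{proof}
A run of length $p$ forces, at every level, an alternating factor of the maximal size allowed by Lemma~\ref{lem:arm}. By induction on $i$, there is thus no further $a_{i+1}$ between two complete runs. Likewise, among the letters following those of the last complete run, no $a_{i+1}$ precedes the first $a_i$.

Let $n_i$ be the number of these final letters labeled $a_i$, with $n_0=j+1$ and $n_{p+1}=0$. Again by induction, each gap between two final letters $a_i$ contains a single $a_{i-1}$, hence one $a_{i+1}$. One more $a_{i+1}$ may follow the last $a_i$. So $n_i-n_{i+1}\in\{0,1\}$ for all $i$, and every such sequence gives an FC heap.

Each final letter has a mirror image, so has weight $y$. The sum of $y^{n_1+\dots+n_p}$ over these sequences is $y^{\binom{j+1}2}\qbi{p+1}{j+1}$, and the first factor is the contribution of the standard heap.
\end{proof}

\begin{proposition}\label{prop:exc}
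In type $\aff E_6$ there are finitely many FC involutions. For the following graphs, $\bar W^{FC}(t)$ is given up to a polynomial by
\begin{align*}
L_m(1,0),\ m=6,7&:\quad \frac{t^4\,[2]\,(1+y^2+y^3+\dots+y^{m-3})}{1-t^5},\\
\aff E_7&:\quad \frac{2t^{21}\left([4]^2+y^5[2]\qbi42\right)}{1-t^{18}},\\
L_4(2,2)&:\quad \frac{2t^{14}\,[3]\,([3]+y^3+y^4+y^5)}{1-t^{12}},\\
L_5(1,1)&:\quad \frac{2t^4\left(y^4[2]+y^6+y[2]+y^2[2]^2\right)}{1-y^4-y^6}.
\end{align*}
\end{proposition}

\begin{proof}
In $\aff E_6$, any three consecutive letters of a schedule are $A,B,C$ in some order, so a palindromic schedule has length at most $2$. In the other cases we list the long palindromic schedules and apply Lemma~\ref{lem:ends}. For the graphs $L_m(p,q)$ they have odd length, since types must be preserved.

For $L_m(1,0)$, two successive ones are separated by exactly three zeros. The schedules are $0^j1(0001)^k0^j$ with $0\le j\le m-3$. They have $N=4+5k+2j$, and the product is $[2]$ if $j\ge2$ and $1$ otherwise.

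For $\aff E_7$, any four consecutive letters consist of two letters $A$, one $B$ and one $C$. So the schedule is a factor of $(ABAC)^\infty$ with middle $B$ or $C$, whence the factor $2$. The schedule $CABAC$ has $N=21$. Adding $A$ on both sides increases $N$ by $10$, and adding the next letter increases it by $8$. The product is $[2]\qbi42$ if the schedule ends in $A$, and $[4]^2$ otherwise.

For $L_4(2,2)$, a zero inside the schedule lies between two ones, which forces zeros at distance $3$ on both sides. So the schedules are $\rev e\,0(110)^{2k}e$ with $e\in\{\emptyset,1,10,11\}$, and there are two choices of types. For $e=\emptyset$ one has $N=12k+2$ and the product is $[3]^2$. The other three endings increase $N$ by $6$, $8$ and $10$, and each has product $[3]$.

For $L_5(1,1)$, the forbidden factors are $000$, $101$ and $111$. The middle is thus an isolated $1$, of either type, which contributes $2t^4$. It is followed by blocks $001$ and $0011$, of weights $y^4$ and $y^6$, and then by at most two zeros. Each zero among the last two positions gives a factor $[2]$. The four terms in the numerator correspond to the endings $001$, $0011$, $10$ and $100$.
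\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (c) follows from~\eqref{eq:center} and Propositions~\ref{prop:asym} and~\ref{prop:glue}(iii), with $\kappa_\epsilon=\sum\kappa_I\lambda^{-|I|/2}$, the sum being over $|I|\equiv\epsilon\pmod 2$.

For (d), replace $y^4+y^6$ by $1$ in the last numerator of Proposition~\ref{prop:exc}. The same blocks describe all long schedules of $L_5(1,1)$, symmetric or not, so $\lambda^{-4}+\lambda^{-6}=1$.

By~\cite[Propositions~3.3 and~3.4]{BJNinv}, the sequence is ultimately periodic in the classical affine types, and among these it is ultimately zero only for $\aff A_{2k}$. The table in (b) is obtained by reducing the numerators in Proposition~\ref{prop:exc} modulo the denominators. For instance $[4]^2+y^5[2]\qbi42\equiv3[9]+y^3$ modulo $1-y^9$.

Finally (a) follows, since $\kappa_0$ and $\kappa_1$ both vanish only for the graphs $K_n$.
\end{proof}

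\section{Twisted involutions}\label{sec:twisted}

Let $\theta$ be an automorphism of order $2$ of the Coxeter graph. An element $w$ is a \emph{twisted involution} if $\theta(w)=w^{-1}$. In this setting the exceptions of Theorem~\ref{thm:B}(a) disappear.

\begin{theorem}\label{thm:twisted}
The length generating function of FC twisted involutions is rational. If $\Gamma$ is connected, it is a polynomial exactly when $\Gamma$ is FC-finite. If $\Gamma$ has exponential type, the number of FC twisted involutions of length at most $\ell$ lies between two positive multiples of $\lambda^{\ell/2}$. For the other connected graphs, the coefficients are ultimately periodic.
\end{theorem}

\begin{proof}
Write $\bx^\theta=\theta(\rev\bx)$. The heap $H$ of an FC twisted involution has a unique order-reversing involution $h\mapsto h^*$ acting by $\theta$ on labels.

\emph{Rationality.} There is no longer a canonical upper half. We use instead an alternating sum, in the spirit of~\cite{dM}. A \emph{splitting} is a partition $H=U^*\sqcup D\sqcup U$ with $U$ a filter and $D$ an antichain. Its sign is $(-1)^{\nu(D)}$, where $\nu$ counts the orbits of size $2$.

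We claim that the signs add up to $1$, for any finite poset with an order-reversing involution. This is clear if all elements are fixed. Otherwise some maximal element $h$ is not fixed. Every splitting of $H$ restricts to a splitting $(U',D')$ of $H\setminus\{h,h^*\}$. Conversely, one can always extend $(U',D')$ by putting $h$ in $U$. Each of the choices $h\in D$ and $h\in U^*$ is possible exactly when all elements below $h$ belong to $U'^*$, and they have opposite signs. The claim follows by induction.

Splittings correspond to FC words $\bx^\theta\bs_I\bx$, with $I$ a $\theta$-stable independent set and $\bx$ taken up to commutations. So the series equals $\sum_I(-1)^{\nu(I)}t^{|I|}F_I^\theta(t^2)$, where $F^\theta_I$ counts these classes $\bx$. Each $F_I^\theta$ is rational, as in Proposition~\ref{prop:center}.

The claim also shows that every $H$ has a splitting. So the coefficient of $t^\ell$ is at most $\sum_I f_{(\ell-|I|)/2}$. If $\Gamma$ is connected and not of exponential type, this is bounded, and a bounded integer sequence with rational generating function is ultimately periodic. In exponential type we get the upper estimate, because Steps 1--3 in the proof of Proposition~\ref{prop:asym} give $f_n=O(\lambda^n)$.

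\emph{Infiniteness.} Let $\Gamma$ be connected and not FC-finite. Suppose that it has a cycle. Start from $\bx^\theta\bx$, where $\bx$ lists one vertex from each orbit of size $2$. Add the fixed vertices one at a time on both sides, each being adjacent to a vertex already used. Every gap is thick, since a fixed vertex adjacent to $s$ is also adjacent to $\theta(s)$. The resulting word is full, and we can add rounds symmetrically as in Section~\ref{sub:cycle}.

Suppose that $\Gamma$ is a tree containing a subgraph $J$ as in Section~\ref{sub:tree}. We can choose $J$ stable under $\theta$, though perhaps not minimal. If $\theta$ moves a branch vertex or a heavy edge, join it to its image. Otherwise $\theta$ reverses no edge: if it did, it would fix no vertex and no other edge, and $\Gamma$ would be a path with at most one heavy edge. So $\theta$ fixes the path and the single ends of $J$. The ends that are pairs can then be chosen stable, because a stable set of at least two vertices contains a stable pair. The zigzag on $J$ is a loop, and it is symmetric about $\by_0$ or about the middle of $y_1\cdots y_k$.

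For $T(p,q,r)$ and $L_m(p,p)$, use the periodic schedules $ABC$, $ABAC$, $0$, $001$ or $110$ of Section~\ref{sub:TL}. Each is invariant, up to a shift, under reversal combined with the exchange of arms induced by $\theta$.

\emph{Lower estimate.} Let $\Gamma$ have exponential type, and take $\bq$ as in Step 3 of the proof of Proposition~\ref{prop:asym}. By infiniteness, saturation and Proposition~\ref{prop:glue}(i), there is an FC word $\bz=\bx^\theta\bs_I\bx$ in which $\bx$ ends with $\bq^{M+|S|}$. For each closed path $\by$ at $\gamma_\bq$, the word $\by^\theta\bz\by$ is FC by Lemma~\ref{lem:tools}(ii).

In its heap, all letters of $\by$ lie above those of $\by^\theta$. So the filter $\{h:h>h^*\}$ consists of $\by$ and a part of $\bz$ that does not depend on $\by$. Hence distinct paths give distinct twisted involutions. By the Perron--Frobenius theorem, the number of closed paths of length at most $n$ is at least a positive multiple of $\lambda^n$.
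\end{proof}

\end{document}
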